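\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{exem}[subsection]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\n}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\theequation}{\alph{equation}}

\title[Invariant Abhyankar valuations]{Overconvergence of derivations and invariant Abhyankar valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

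\begin{document}

\begin{abstract}
We prove that, in characteristic zero and in every dimension, a real valuation of finite log discrepancy which is fixed by a finitely generated group of birational maps is a limit of divisorial valuations fixed by this group. An analogous statement holds for dominant rational maps over any real-valued field of residue characteristic zero. The main step is a theorem on derivations: those that strictly decrease the absolute value of every non-zero function have flows converging on a disc of radius greater than one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection*{Motivation}
Let $F$ be a function field over a field $K$. A basic tool for handling an arbitrary valuation on $F$ is to approximate it by \emph{Abhyankar} valuations, those for which Abhyankar's inequality is an equality. This is always possible; see \cite{kp, kuhlmann} for spaces of places, \cite{poineau} for Berkovich spaces, and \cite{jm} for the approximation by retractions onto dual complexes. In dynamics one meets valuations fixed by a rational self-map, and one would like to approximate them without losing this property. We are thus led to the following problem.

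\emph{Let $v$ be a real valuation on $F$ which is fixed by finitely many rational self-maps. When is $v$ a limit of Abhyankar valuations fixed by the same maps?}

Two cases are understood. The first is that of a \emph{finite} group, for which one has equivariant resolution of singularities in characteristic zero, and the equivariant retractions of Hrushovski and Loeser \cite[Theorem 11.1.1]{hl} in general. The second is the case where the relevant valuations form a tree. On the Berkovich line, a fixed point of type 4 is an end of the tree near which the map is an isometry, so it is the endpoint of a fixed segment. This goes back to Rivera-Letelier \cite{rl}, and the whole fixed locus has recently been described by Faber and Patra \cite{fp1,fp2}. For surfaces over a trivially valued field one has likewise the valuative trees of Favre and Jonsson \cite{fj04,fj07}.

Neither argument extends to infinite groups in higher dimension. A birational map need not become regular on any projective model, so there is no invariant dual complex to retract onto; and a valuation can be left along many paths, none of which is visibly preferred. Valuations that are preserved up to a scalar have been constructed in every dimension by Dang and Favre \cite{df}, but we know of no previous result on the above problem beyond these two cases. (We have not seen it stated in print in this generality.)

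\subsection*{Our results}
We work in residue characteristic zero, with no restriction on the dimension. Over a trivially valued field we obtain the following (Corollary \ref{divisorial}).

\emph{Let $X$ be a smooth projective variety over a field of characteristic zero and let $\Gamma$ be a finitely generated group of birational self-maps of $X$. Every non-trivial real valuation of finite log discrepancy fixed by $\Gamma$ is a limit of divisorial valuations fixed by $\Gamma$.}

In particular, if $\Gamma$ fixes one such valuation, then it preserves a prime divisor on some birational model of $X$. This follows from two more general theorems, valid over any field $K$ with a real valuation of residue characteristic zero. Say that $v$ has \emph{finite thinness} if every $K$-derivation of $F$ is bounded with respect to $v$; this holds when the log discrepancy is finite.

\begin{itemize}
\item[$\diamond$] If $v$ has finite thinness and is fixed by finitely many $K$-endomorphisms of $F$, then on any given finite subset of $F$ it coincides with an Abhyankar valuation fixed by these endomorphisms (Theorem \ref{main}).
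\item[$\diamond$] If $v$ is arbitrary and is fixed by a finitely generated group of automorphisms, a strong form of this conclusion holds if and only if the Jacobian matrices of the elements of the group are bounded at $v$ (Theorem \ref{criterion}).
\end{itemize}

Approximation can fail if either the boundedness or the finite generation is dropped (Examples \ref{ex-thinness} and \ref{ex-generation}). We do not treat positive residue characteristic, nor valuations of higher rank.

The proof consists in showing that there are preferred directions after all. Call a derivation $\xi$ \emph{inertial} if $\abs{\xi f}<\abs f$ for all $f\neq0$. The Taylor series $\sum_j(\xi^jf)s^j/j!$ of its flow then converges for $\abs s<1$. Our key result (Theorem \ref{overconvergence}) says that when $v$ has finite thinness this series converges on a larger disc, and that the same holds jointly for any finite family of inertial derivations. Modulo those of norm less than one, the inertial derivations form a finite-dimensional Lie algebra $\n$, which turns out to be nilpotent. Flowing along all of $\n$ for a time slightly greater than one leads to a valuation which is closer to being Abhyankar, and which is still invariant because $\n$ is canonical.

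For a single derivation, the norm that we use to express this idea is the familiar norm on Dwork's generic disc, and is an instance of the way Berkovich moves a point by the action of a disc \cite[Chapters 5 and 6]{berk90}. The norm on derivations is dual to Temkin's K\"ahler seminorm \cite{temkin}.

\subsection*{Structure of this manuscript}
Section \ref{reminders} contains our conventions and some basic facts about derivations. In Section \ref{taylor} we attach a multiplicative norm to a finite family of derivations and a radius. Section \ref{inertial} is the core of the paper: we prove there the overconvergence theorem, by induction on the defect in Abhyankar's inequality. The two approximation theorems are deduced in Section \ref{invariant}. Section \ref{applications} deals with divisorial valuations and counterexamples.

\section{Derivations of valued fields: reminders and basic facts}\label{reminders}

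\subsection{}\label{conventions}
A \emph{valuation} is a non-archimedean absolute value with real values, possibly trivial. We fix a valued field $K$ of residue characteristic zero, so that non-zero integers have absolute value $1$. Valuations on extensions of $K$ are required to extend that of $K$, and derivations and endomorphisms are $K$-linear.

Let $F$ be a finitely generated extension of $K$ of transcendence degree $n$, with a valuation $v$, written $\abs\cdot_v$ or $\abs\cdot$. An endomorphism $\sigma$ of $F$ \emph{fixes} $v$ if $\abs{\sigma f}=\abs f$ for all $f$. We choose an algebraic closure $C$ of $F$ and an extension of $v$ to $C$, with valuation ring $C^\circ$ and residue field $k$. Every endomorphism of $F$ that fixes $v$ extends to an isometric automorphism of $C$, because the extensions of $v$ to $C$ are conjugate over $F$.

A family $(t_i)$ in $F^\times$ is an \emph{Abhyankar family} if $\abs{\sum a_It^I}=\max\abs{a_It^I}$ for all polynomials with coefficients in $K$. The largest cardinality $d$ of such a family is the sum of the residual transcendence degree of $F/K$ and of the rational rank of $\abs{F^\times}/\abs{K^\times}$. It is attained by lifting a residual transcendence basis and a maximal independent family of values. We set $\delta(v)=n-d\geq0$, and call $v$ \emph{Abhyankar} if $\delta(v)=0$. The number $\delta$ is additive in towers, and is unchanged by algebraic extensions of $F$.

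\subsection{}
Let $T$ be the $n$-dimensional $C$-vector space of derivations of $C$. We fix a transcendence basis $x_1,\dots,x_n$ of $F/K$ and set $\partial_j=\partial/\partial x_j$. If a subfield $E\supset K(x)$ of $C$ contains the elements $\xi x_j$, then it is stable under $\xi$. For $\xi\in T$ we set
\[\norm\xi=\sup_{f\in C^\times}\abs{\xi f}/\abs f\in[0,\infty].\]
We shall often use that $f\mapsto\xi f/f$ turns products into sums: a bound on $\abs{\xi f/f}$ which holds on a subring also holds on its fraction field. The next lemma, which is standard, lets us pass to algebraic extensions.

\begin{lemm}\label{algebraic}
Let $E$ be a subfield of $C$ containing $K$ over which $C$ is algebraic, and let $a\in C^\times$. There exist $f_1,\dots,f_m\in E^\times$ such that $\abs{\xi a/a}\leq\max_i\abs{\xi f_i/f_i}$ for every $\xi\in T$.
\end{lemm}

\begin{proof}
Let $M$ be the $C^\circ$-submodule of $\Omega_{C/K}$ generated by the $df/f$ for $f\in E^\times$. It suffices to show that $da/a\in M$. Let $E'\subset C$ be the strict henselization of $E$. Its valuation ring is a filtered colimit of \'etale algebras over that of $E$, so $M$ contains the differentials of all its elements. As $E'$ and $E$ have the same value group, the claim holds for $a\in E'^\times$.

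In general set $L=E'(a)$. The residue characteristic being zero, $[L:E']$ is the index of $\abs{E^\times}$ in $\abs{L^\times}$, and the units of the valuation ring of $L$ have roots of every order in $L$. We can thus represent the cosets of $\abs{E^\times}$ in $\abs{L^\times}$ by elements $b_i\in L$ having a power in $E$. They form a basis of $L$ over $E'$, and $db_i/b_i\in M$. Write $a=\sum a_ib_i$ with $a_i\in E'$, omitting the zero terms. Then $\abs{a_ib_i}\leq\abs a$ for all $i$, and $da/a=\sum(a_ib_i/a)(da_i/a_i+db_i/b_i)$ lies in $M$.
\end{proof}

\subsection{Finite thinness}\label{thinness}
We say that $v$ has \emph{finite thinness} if the $\partial_j$ are bounded on $F$. By Lemma \ref{algebraic} this means that $\norm\cdot$ is finite on $T$. It is then a norm on the $C$-vector space $T$, and there is a constant $c$ such that
\begin{equation}\label{eq-norm}
\norm{[\xi,\eta]}\leq\norm\xi\,\norm\eta\qquad\text{and}\qquad\norm\xi\leq c\max_j\abs{\xi x_j}.
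\end{equation}
If $t_1,\dots,t_n$ is an Abhyankar family, then $\norm\xi=\max_i\abs{\xi t_i/t_i}$, as one checks on $K[t]$. So Abhyankar valuations have finite thinness.

The word is borrowed from \cite{fj04}, where thinness means log discrepancy. To explain the link, assume that $K$ is trivially valued, let $X$ be a smooth projective model of $F$, and set $\nu=-\log\abs\cdot$. The \emph{log discrepancy} of $v$ \cite[\S5]{jm} is
\[A_X(v)=\sup\nu(K_{Y/X}+D).\]
Here $Y\to X$ runs through the proper birational morphisms with $Y$ smooth, and $D$ through the reduced simple normal crossing divisors on $Y$ containing the exceptional locus. It is finite for many valuations that are not Abhyankar, already on surfaces \cite{fj04}.

\begin{lemm}\label{discrepancy}
If $A_X(v)<\infty$, then $v$ has finite thinness.
\end{lemm}

\begin{proof}
We may assume that the $x_j$ are \'etale coordinates at the center of $v$ on $X$. Let $f\in F^\times$, and choose $(Y,D)$ such that $D$ contains the zeros and poles of $f$. Let $\theta$ generate $\Omega^n_Y(\log D)$ at the center of $v$ on $Y$. Write $dx_1\wedge\dots\wedge dx_n=J\theta$ and $(df/f)\wedge dx_2\wedge\dots\wedge dx_n=g\theta$. Then $g$ is regular at this center and $\nu(J)=\nu(K_{Y/X}+D)$. So $\abs{\partial_1f/f}=\abs{g/J}\leq e^{A_X(v)}$, and the other $\partial_j$ are treated alike.
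\end{proof}

\subsection{Enlarging the value group}\label{base-change}
Choose positive real numbers $r_i$ whose classes form a basis of the $\Q$-vector space $\R_{>0}/\abs{C^\times}$. Take indeterminates $U=(U_i)$, and give $C(U)$ the Gauss valuation with $\abs{U_i}=r_i$. The algebraic closure of $F(U)$ then has value group $\R_{>0}$.

Replacing $F/K$ with $F(U)/K(U)$ changes neither $n$ nor $\delta$. Endomorphisms and derivations extend by acting on coefficients. Those endomorphisms that fix $v$ still fix it. By Lemma \ref{algebraic}, a derivation keeps its norm, and keeps the property that $\abs{\xi f}<\abs f$ for all $f\neq0$ if it had it.

Finally, a valuation on $F(U)$ which is Abhyankar over $K(U)$ restricts to an Abhyankar valuation on $F$. Indeed, for a large enough finite subfamily $U'$ of $U$, the field $F(U')$ is Abhyankar over $K(U')$, hence over $K$, and $\delta$ is additive in towers.

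\section{The Taylor norm of a family of derivations}\label{taylor}

\subsection{}
We fix a finite family $(\xi_1,\dots,\xi_m)$ in $T$. For a word $\omega=i_1\dots i_l$ of length $\ell(\omega)=l\geq0$ we set $\xi_\omega=\xi_{i_1}\circ\dots\circ\xi_{i_l}$ and $\ad_\omega=\ad\xi_{i_1}\circ\dots\circ\ad\xi_{i_l}$. For $\rho>0$ and $f\in C$ we set
\[N_\rho(f)=\sup_\omega\rho^{\ell(\omega)}\abs{\xi_\omega f}\in[0,\infty].\]
If $v$ has finite thinness, we also set $N_\rho(\eta)=\sup_\omega\rho^{\ell(\omega)}\norm{\ad_\omega\eta}$ for $\eta\in T$. The Leibniz rule gives
\[\xi_\omega(fg)=\sum(\xi_{\omega'}f)(\xi_{\omega''}g),\qquad \xi_\omega(\eta f)=\sum(\ad_{\omega'}\eta)(\xi_{\omega''}f),\]
where both sums run over the $2^{\ell(\omega)}$ ways of splitting $\omega$ into two complementary subwords. Hence $\abs f\leq N_\rho(f)$ and, whenever the right-hand sides are defined and finite,
\begin{equation}\label{eq-leibniz}
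\begin{gathered}
N_\rho(fg)\leq N_\rho(f)N_\rho(g),\qquad N_\rho(\eta f)\leq N_\rho(\eta)N_\rho(f),\\
N_\rho(\xi_if)\leq\rho^{-1}N_\rho(f).
\end{gathered}
\end{equation}

Let $C_\rho$ be the set of $f\in C$ such that $N_{\rho'}(f)<\infty$ for some $\rho'>\rho$. This is a $K$-algebra. It is stable under the $\xi_i$, and under every $\eta$ such that $N_{\rho'}(\eta)<\infty$ for some $\rho'>\rho$. If $f\in C_\rho$ is non-zero, $\rho^{\ell(\omega)}\abs{\xi_\omega f}$ tends to $0$ as $\ell(\omega)\to\infty$. So the supremum $N_\rho(f)$ is attained at finitely many words, which we call \emph{dominant}. The \emph{degree} of $f$ is the greatest length of a dominant word.

\begin{lemm}\label{multiplicative}
Let $f,g\in C_\rho$ be non-zero. Then $N_\rho(fg)=N_\rho(f)N_\rho(g)$ and $\deg(fg)=\deg f+\deg g$. If finitely many non-zero $f_j\in C_\rho$ have pairwise distinct degrees, then $N_\rho(\sum f_j)=\max N_\rho(f_j)$.
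\end{lemm}

\begin{proof}
This is the usual proof that a shuffle algebra is a domain in characteristic zero. Order the words by length, and then lexicographically. Let $\alpha$ and $\beta$ be the greatest dominant words of $f$ and $g$, and let $\omega$ be the greatest word obtained by interleaving $\alpha$ and $\beta$.

In the Leibniz formula for $\xi_\omega(fg)$, every term has absolute value at most $\rho^{-\ell(\omega)}N_\rho(f)N_\rho(g)$, with equality exactly when $\omega'$ and $\omega''$ are dominant for $f$ and $g$. In that case they have the same lengths as $\alpha$ and $\beta$, and $\omega'\leq\alpha$, $\omega''\leq\beta$. Both inequalities are equalities, since otherwise writing $\alpha$ and $\beta$ in the positions of $\omega'$ and $\omega''$ would produce a word greater than $\omega$. So the terms of maximal size add up to a positive integer times $(\xi_\alpha f)(\xi_\beta g)$. This proves multiplicativity and shows that $\omega$ is dominant for $fg$. No longer word is dominant, because it cannot be split into two dominant words.

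For the last claim, among the $f_j$ of maximal norm take the one of greatest degree, and evaluate the sum at one of its longest dominant words.
\end{proof}

\subsection{}\label{v-rho}
Let $E\subset C$ be a field generated over $K$ by elements of $C_\rho$. By the lemma, the restriction of $N_\rho$ to $E\cap C_\rho$ extends to a valuation on $E$, which we denote by $v_\rho$. One has $v\leq v_\rho$ on $E\cap C_\rho$.

\begin{lemm}\label{invariance}
Let $\sigma$ be an isometric automorphism of $C$ and let $I\subset\R_{>0}$ be an open interval. Assume that
\begin{equation}\label{eq-invariance}
N_\rho(\tau^{-1}\xi_i\tau f)\leq\rho^{-1}N_\rho(f)
\end{equation}
for $\tau=\sigma^{\pm1}$, all $i$, all $f\in C$ and all $\rho\in I$. Then $\sigma$ preserves $N_\rho$ and $C_\rho$ for all $\rho\in I$. If moreover $E$ is as in \ref{v-rho} and $\sigma(E)\subset E$, then $\sigma$ fixes $v_\rho$.
\end{lemm}

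\begin{proof}
By iterating \eqref{eq-invariance} we get
\[\abs{\xi_\omega\tau f}=\abs{\tau^{-1}\xi_\omega\tau f}\leq N_\rho(\tau^{-1}\xi_\omega\tau f)\leq\rho^{-\ell(\omega)}N_\rho(f).\]
So $N_\rho\circ\tau\leq N_\rho$ for $\tau=\sigma^{\pm1}$, whence $N_\rho\circ\sigma=N_\rho$. The other claims follow because $I$ is open.
\end{proof}

\section{Inertial derivations are overconvergent}\label{inertial}

In this section $v$ is assumed to have finite thinness.

\begin{defi}
A derivation $\xi\in T$ is \emph{inertial} if $\abs{\xi f}<\abs f$ for every $f\in C^\times$, and \emph{small} if $\norm\xi<1$. A finite family of inertial derivations is \emph{overconvergent} if for every $f\in C$ and every $\eta\in T$ there exists $\rho>1$ such that $N_\rho(f)$ and $N_\rho(\eta)$ are finite. A single derivation is viewed as a family with one member.
\end{defi}

By Lemma \ref{algebraic}, being inertial can be checked on any subfield containing $K$ over which $C$ is algebraic.

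\subsection{The Lie algebra $\n$}
The inertial derivations form a $C^\circ$-module closed under the bracket, in which the small ones form an ideal. Let $\n$ be the quotient; it is a vector space over the algebraically closed field $k$. Its bracket is $k$-bilinear, because $[\xi,a\eta]-a[\xi,\eta]=(\xi a)\eta$ is small when $a\in C^\circ$ and $\xi,\eta$ are inertial. If the classes of $\xi_1,\dots,\xi_m$ are linearly independent, then $\norm{\sum a_i\xi_i}=\max\abs{a_i}$ for all $a_i\in C$. Hence $\dim_k\n\leq n$.

\begin{prop}\label{enlargement}
Let $(\xi_i)$ be an overconvergent family of inertial derivations.
\begin{enumerate}
\item For every $\eta\in T$, $N_\rho(\eta)$ tends to $\norm\eta$ as $\rho$ decreases to $1$.
\item Let $f\in C^\times$. For $\rho>1$ close enough to $1$, one has $f\in C_\rho$, $\deg f=0$ and $N_\rho(f)=\abs f$.
\item Assume that some $\xi_i$ is not small, and let $E\subset C$ be a finite extension of $K(x)$. For $\rho>1$ close enough to $1$, the valuation $v_\rho$ is defined on $E$ and has finite thinness, $E\cap C_\rho$ is stable under the $\partial_j$, and $\delta(v_\rho)<\delta(v)$.
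\end{enumerate}
\end{prop}

\begin{proof}
If $0\leq a_l\leq\min(b,M\rho_0^{-l})$ and $\rho=\rho_0^\theta$ with $0<\theta<1$, then $\rho^la_l\leq b^{1-\theta}M^\theta$. Taking $b=\norm\eta$ gives (1). Taking $b=\max_i\abs{\xi_if}$, which is less than $\abs f$ and bounds $\abs{\xi_\omega f}$ for all non-empty words, gives (2).

Let us prove (3). Let $t_1,\dots,t_d$ be an Abhyankar family of maximal cardinality in $E$. Take $\rho$ so close to $1$ that (2) applies to the $t_i$ and to a finite set of generators of $E$, and that the $N_{\rho'}(\partial_j)$ are finite for some $\rho'>\rho$. Then $v_\rho$ is defined on $E$. By \eqref{eq-leibniz} the $\partial_j$ preserve $B=E\cap C_\rho$ and are bounded for $v_\rho$.

Choose $i$ with $\norm{\xi_i}=1$. As $B$ has fraction field $E$, Lemma \ref{algebraic} provides $g\in B$ with $\rho\abs{\xi_ig}>\abs g$; thus $\deg g>0$. On the other hand, the monomials in $t$ have degree $0$. So for a non-zero $P=\sum a_It^I\in K[t]$ the non-empty words contribute less than $\max\abs{a_It^I}=\abs P$, which means that $\deg P=0$ and $N_\rho(P)=\max N_\rho(a_It^I)$. Lemma \ref{multiplicative} now shows that $(t_1,\dots,t_d,g)$ is an Abhyankar family for $v_\rho$.
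\end{proof}

A first overconvergent derivation comes from the local structure of curves.

\begin{lemm}\label{existence}
Assume that $\abs{C^\times}=\R_{>0}$ and $\delta(v)>0$. There exists an overconvergent inertial derivation of norm $1$. In particular $\n\neq0$.
\end{lemm}

\begin{proof}
Choose a transcendence basis $y_1,\dots,y_{n-1},y$ of $C/K$ such that $y_1,\dots,y_{n-1}$ include an Abhyankar family of maximal cardinality. Let $L$ be the algebraic closure of $K(y_1,\dots,y_{n-1})$ in $C$, and set $z=\partial/\partial y$. The extension $C/L$ is immediate, so $r=\inf_{c\in L}\abs{y-c}$ is not attained. Since $z(y-c)=1$, we have $r\geq1/\norm z>0$. After rescaling $y$ by an element of $L$ we may assume that $r=1$; then $\norm z\geq1$.

The element $y$ defines a point of type 4 on the Berkovich affine line over $\widehat L$. The closed discs with center $c\in L$ and radius $\abs{y-c}$ form a basis of neighborhoods of this point. Its local ring $\mathcal O$ is a field, and is henselian as a valued field \cite[Theorem 2.3.3]{berk93}. Being immediate over $\widehat L$ and of residue characteristic zero, $\mathcal O$ is algebraically closed. So $C$ embeds isometrically into $\mathcal O$ over $L(y)$, and $z$ is the restriction of $d/dy$.

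Therefore every $f\in C^\times$ is an invertible analytic function on one of these discs, of radius $R>1$ say, on which its absolute value is constant. The Cauchy inequalities give $\abs{z^jf}\leq R^{-j}\abs f$ for all $j$. Thus $z$ is inertial, $\norm z=1$, and $N_R(f)<\infty$. Finally, in the basis $(\partial/\partial y_1,\dots,\partial/\partial y_{n-1},z)$ of $T$, the operator $\ad z$ acts by applying $z$ to each coordinate. So the condition on derivations follows from that on functions.
\end{proof}

\begin{theo}\label{overconvergence}
Every finite family of inertial derivations is overconvergent, and the Lie algebra $\n$ is nilpotent.
\end{theo}

\begin{proof}
If an inertial $\xi$ is overconvergent, then $\norm{(\ad\xi)^j\eta}\to0$ for every $\eta$, so its class acts nilpotently on $\n$. By Engel's theorem it thus suffices to prove the first claim.

We argue by induction on $\delta(v)$, for all ground fields at once. If $\delta(v)=0$, the norm of a derivation is attained (\ref{thinness}). So inertial derivations are small, and the claim is clear. Assume now that $\delta(v)>0$. By \ref{base-change} we may suppose that $\abs{C^\times}=\R_{>0}$.

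In \ref{centralizer}--\ref{eigenvalue} we fix an overconvergent inertial derivation $z$ of norm $1$, with class $\bar z\in\n$. \emph{The symbols $N_\rho$, $C_\rho$ and $v_\rho$ refer there to the family $(z)$.} We shall use the formula
\begin{equation}\label{eq-commute}
z^j(\zeta h)=\zeta(z^jh)+\sum_{l=1}^j\binom jl\bigl((\ad z)^l\zeta\bigr)(z^{j-l}h).
\end{equation}

\subsubsection{The centralizer of $\bar z$}\label{centralizer}
Let $\zeta_1,\dots,\zeta_m$ be inertial derivations such that each $[z,\zeta_i]$ is small. We claim that the family $(\zeta_i)$ is overconvergent.

Let $f\in C$ and $\eta\in T$. Choose a finite extension $E$ of $K(x)$ that contains $f$ and is stable under $\eta$ and the $\zeta_i$. Take $\rho>1$ close enough to $1$ for the following to hold: Proposition \ref{enlargement} (3) applies; the ring $B=E\cap C_\rho$ contains $f$ and the $x_j$ and is stable under $\eta$ and the $\zeta_i$; and $\rho N_\rho([z,\zeta_i])<1$ for all $i$.

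Let $h\in B$ be non-zero, and multiply \eqref{eq-commute}, with $\zeta=\zeta_i$, by $\rho^j$. The sum contributes at most $\rho N_\rho([z,\zeta_i])N_\rho(h)$. The numbers $\rho^j\abs{\zeta_i(z^jh)}$ are all less than $N_\rho(h)$, because $\zeta_i$ is inertial, and they tend to $0$. Hence $N_\rho(\zeta_ih)<N_\rho(h)$. It follows that the $\zeta_i$ are inertial for any extension of $v_\rho$ to $C$.

As $\delta(v_\rho)<\delta(v)$, the induction hypothesis applies to $v_\rho$. So the iterated derivatives $\zeta_\omega f$, and the values at the $x_j$ of the iterated brackets $\ad\zeta_{i_1}\cdots\ad\zeta_{i_l}(\eta)$, decay exponentially for $v_\rho$ with the length of the word. All these elements lie in $B$, where $v\leq v_\rho$, so they also decay exponentially for $v$. In view of \eqref{eq-norm}, this proves the claim.

\subsubsection{A coordinate along the flow of $z$}\label{coordinate}
Let $E$ be a finite extension of $K(x)$ stable under $z$. We claim that there are $\rho>1$ arbitrarily close to $1$ with the following property, in which $N=N_\rho$ and $B=E\cap C_\rho$: for every $\alpha>0$ there exists $u\in B$ with
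\begin{equation}\label{eq-u}
\abs u<\rho,\qquad N(u)\leq\rho,\qquad N(zu-1)\leq\alpha.
\end{equation}

The map $\mathcal T\colon h\mapsto\sum_j(z^jh)s^j/j!$ is a ring homomorphism from $C$ to $C[\![s]\!]$, and $N(h)$ is the Gauss norm of radius $\rho$ of $\mathcal T(h)$. In particular a non-zero element of $B$ of degree $0$ is invertible in $B$.

Start with any $\rho>1$ close to $1$. As in the proof of Proposition \ref{enlargement}, there is $g\in B$ of degree $j\geq1$. After increasing $\rho$ slightly, $j$ is the only index $l$ at which $\rho^l\abs{z^lg}$ is maximal. Replacing $g$ with $z^{j-1}g$, we may assume that $j=1$. Then $zg$ has degree $0$, so $u_0=g/zg$ belongs to $B$. We have $\abs{u_0}<\rho=N(u_0)$, and $e_0=zu_0-1=-g\,z^2g/(zg)^2$ satisfies $N(e_0)<1$. Choose $\theta$ with $N(e_0)<\theta<1$.

For a non-zero $e\in B$ and $M\geq0$, set
\[J(e)=\sum_{l=0}^M(-1)^l\frac{u_0^{l+1}z^le}{(l+1)!}.\]
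Then
\[zJ(e)-e=e_0\sum_{l=0}^M(-1)^l\frac{u_0^lz^le}{l!}+(-1)^M\frac{u_0^{M+1}z^{M+1}e}{(M+1)!}.\]
The numbers $N(u_0^lz^le)=\sup_{i\geq l}\rho^i\abs{z^ie}$ are at most $N(e)$ and tend to $0$. So for $M$ large we get $N(J(e))\leq\rho N(e)$ and $N(zJ(e)-e)\leq\theta N(e)$. Set $J(0)=0$, and define inductively $u_{i+1}=u_i-J(zu_i-1)$. Then $N(zu_i-1)\leq\theta^{i+1}$ and $N(u_i-u_0)\leq\theta\rho$. So $u=u_i$ satisfies \eqref{eq-u} for $i$ large.

\subsubsection{Vanishing of eigenvalues}\label{eigenvalue}
We claim that if $\bar\zeta\in\n$ and $[\bar\zeta,\bar z]\in k\bar z$, then $[\bar\zeta,\bar z]=0$. Otherwise, after rescaling, there is an inertial $\zeta$ such that
\[\zeta z-z\zeta=z+\eta\qquad\text{with $\eta$ small.}\]
Choose a finite extension $E$ of $K(x)$ stable under $z$ and $\zeta$. Take $\rho$ as in \ref{coordinate}, so close to $1$ that Proposition \ref{enlargement} (3) applies, that $B$ is stable under $\zeta$, and that $\rho^2N(\eta)<1$. Choose $\alpha$ with $\rho N(\eta)<\alpha<\rho^{-1}$, and $u$ as in \eqref{eq-u}.

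We first show that $\zeta'=\zeta+uz$ is inertial for $v_\rho$. Let $h\in B$ be non-zero. Since $(\ad z)\zeta=-z-\eta$, formula \eqref{eq-commute} reads
\[z^j(\zeta h)=-jz^jh+\zeta(z^jh)-\sum_{l=1}^j\binom jl\bigl((\ad z)^{l-1}\eta\bigr)(z^{j-l}h).\]
Estimating the last two terms as in \ref{centralizer}, we see that $\mathcal T(\zeta h)+s\mathcal T(h)'$ has Gauss norm less than $N(h)$. In particular $N(\zeta h)\leq N(h)$. On the other hand, $\mathcal T(u)-s$ has Gauss norm less than $\rho$ by \eqref{eq-u}, and $\mathcal T(zh)=\mathcal T(h)'$. So $\mathcal T(uzh)-s\mathcal T(h)'$ also has Gauss norm less than $N(h)$. Adding up, $N(\zeta'h)<N(h)$, as wanted. By the induction hypothesis applied to $v_\rho$,
\begin{equation}\label{eq-decay}
N(\zeta'^jh)\longrightarrow0\qquad\text{for every }h\in B.
\end{equation}

Now consider the additive group
\[H=\{h\in B:\ N(h)\leq\rho,\ N(zh)\leq\alpha\}.\]
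It is stable under $\zeta$, because $z\zeta h=\zeta zh-zh-\eta h$. It contains $g=\zeta u+u$, because $zg=\zeta(zu-1)-\eta u$. For $h\in H$ we have $N(\zeta'h-\zeta h)=N(uzh)\leq\rho\alpha$. From the identity $\zeta'^j-\zeta^j=\sum_{l<j}\zeta'^{j-1-l}(\zeta'-\zeta)\zeta^l$ we deduce that
\[N(\zeta'^jg-\zeta^jg)\leq\rho\alpha<1\qquad\text{for all }j.\]
By \eqref{eq-decay} we can thus fix $j$ such that $N(\zeta^jg)<1$.

Set $f=(-\zeta)^ju$. Then $f-u=-\sum_{l<j}(-\zeta)^lg$ belongs to $H$, so $\abs{zf-1}\leq\alpha<1$. Since $\norm z=1$, it follows that $\abs f\geq\abs{zf}=1$. But $\abs{\zeta f+f}=\abs{\zeta^jg}<1$. Hence $\abs{\zeta f}=\abs f$, which contradicts the fact that $\zeta$ is inertial.

\subsubsection{Conclusion}
Call a non-zero element of $\n$ \emph{good} if it is the class of an overconvergent inertial derivation. Good elements exist by Lemma \ref{existence}. Choose a good $\bar z$ whose centralizer $\cc$ has maximal dimension. By \ref{centralizer}, every non-zero element of $\cc$ is good, and therefore acts nilpotently on $\n$.

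Assume that $\cc\neq\n$. By Engel's theorem, $\cc$ kills a non-zero vector of $\n/\cc$; that is, some $\bar\zeta\notin\cc$ normalizes $\cc$. The center of $\cc$ contains $\bar z$ and is stable under $\ad\bar\zeta$. As $k$ is algebraically closed, it contains an eigenvector $\bar z'$ of $\ad\bar\zeta$. This element is good, so $[\bar\zeta,\bar z']=0$ by \ref{eigenvalue}. The centralizer of $\bar z'$ then contains $\cc$ and $\bar\zeta$, contrary to the choice of $\bar z$. Hence $\cc=\n$, and the theorem follows from \ref{centralizer}.
\end{proof}

\section{Approximation by invariant Abhyankar valuations}\label{invariant}

We no longer assume that $v$ has finite thinness.

\begin{defi}\label{defi-enlargement}
Let $\Sigma$ be a set of endomorphisms of $F$ fixing $v$, and let $S$ be a finite subset of $F$. A \emph{$(\Sigma,S)$-enlargement} of $v$ is a valuation $w$ on $F$ such that:
\begin{itemize}
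\item[$\diamond$] $w$ is fixed by $\Sigma$ and coincides with $v$ on $S$;
\item[$\diamond$] $v\leq w$ on some $K$-subalgebra of $F$ which contains $S$ and is stable under $\Sigma$ and under the $\partial_j$.
\end{itemize}
\end{defi}

An enlargement of an enlargement is an enlargement, as one sees by intersecting the two subalgebras. In the situation of \ref{base-change}, an Abhyankar enlargement on $F(U)$ restricts to an Abhyankar enlargement on $F$.

\begin{theo}\label{main}
Assume that $v$ has finite thinness. Let $\Sigma$ be a finite set of endomorphisms of $F$ fixing $v$, and let $S$ be a finite subset of $F$. Then $v$ has a $(\Sigma,S)$-enlargement which is Abhyankar.
\end{theo}

\begin{proof}
We argue by induction on $\delta(v)$, for all ground fields at once. If $\delta(v)=0$ we take $w=v$. Otherwise we may assume that $\abs{C^\times}=\R_{>0}$, so that $\n\neq0$ by Lemma \ref{existence}. Let $\xi_1,\dots,\xi_m$ be inertial derivations lifting a basis of $\n$. This family is overconvergent by Theorem \ref{overconvergence}; we use it to define $N_\rho$.

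Extend every $\sigma\in\Sigma$ to an isometric automorphism of $C$, and let $\tau$ be one of these automorphisms or its inverse. The derivation $\tau^{-1}\xi_i\tau$ is inertial, so
\[\tau^{-1}\xi_i\tau=\sum_ja_{ij}\xi_j+\eta_i,\qquad a_{ij}\in C^\circ,\quad\norm{\eta_i}<1.\]
There are finitely many $\tau$ to consider. By Proposition \ref{enlargement} there is thus $\rho_0>1$ such that $N_\rho(a_{ij})\leq1$ and $N_\rho(\eta_i)\leq\rho^{-1}$ for all of them and all $\rho\in(1,\rho_0)$. Then \eqref{eq-leibniz} yields \eqref{eq-invariance} on this interval, and Lemma \ref{invariance} applies.

Together with Proposition \ref{enlargement}, this shows that for $\rho>1$ close to $1$ the valuation $v_\rho$ on $F$ is a $(\Sigma,S)$-enlargement of $v$, with subalgebra $F\cap C_\rho$. It has finite thinness and $\delta(v_\rho)<\delta(v)$, so we conclude by induction.
\end{proof}

For valuations of infinite thinness we need a linear analogue of this argument. It is a form of the fixed point theorem for finitely generated groups acting on a building which is not complete, see \cite{struyve}; we give a direct proof.

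\begin{lemm}\label{lattice}
Assume that $\abs{C^\times}=\R_{>0}$. Let $V$ be a finite-dimensional $C$-vector space, with an ultrametric norm equivalent to the maximum norm in some basis. Let $G$ be a finite set of bijective isometries of $V$, closed under inversion, each of them semilinear with respect to an isometric automorphism of $C$. Then $V$ has a basis whose $C^\circ$-span is stable under $G$.
\end{lemm}

\begin{proof}
Let $e_1,\dots,e_m$ lift a $k$-basis of the quotient of the closed unit ball by the open one. These vectors are orthonormal. If $m=\dim V$, they span the closed unit ball and we are done. Otherwise it suffices to find an equivalent $G$-invariant norm for which $m$ is larger.

Let $W$ be the span of the $e_i$. For $\gamma\in G$, each $\gamma e_i$ is the sum of a $C^\circ$-linear combination of the $e_j$ and of a vector of norm less than $1$. Choose $\rho>1$ such that all the latter vectors have norm at most $\rho^{-1}$, and set
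\[\norm p'=\inf_{q\in W}\max\bigl(\norm{p-q},\rho^{-1}\norm q\bigr).\]
This norm lies between $\rho^{-1}\norm\cdot$ and $\norm\cdot$, and equals $\rho^{-1}\norm\cdot$ on $W$. For $q\in W$ and $\gamma\in G$ one has $\norm{\gamma q}'\leq\rho^{-1}\norm q$. Hence $\norm{\gamma p}'\leq\norm p'$ for all $p\in V$, and $\norm\cdot'$ is $G$-invariant.

Since $W$ is closed, we can find $p$ at distance $1$ from $W$ with $\norm p<\rho$. Then $\norm p'=1$, and $\norm{ap+q}'\geq\abs a$ for all $a\in C$ and $q\in W$. It follows that $\norm{ap+q}'=\max(\abs a,\norm q')$. So $p,e_1,\dots,e_m$ are orthogonal for $\norm\cdot'$, and can be rescaled to an orthonormal family.
\end{proof}

\begin{theo}\label{criterion}
Let $\Gamma$ be a finitely generated group of automorphisms of $F$ fixing $v$. The following are equivalent:
\begin{enumerate}
\item[(i)] the numbers $\abs{\partial_j(\gamma x_i)}$, for $\gamma\in\Gamma$ and $1\leq i,j\leq n$, are bounded;
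\item[(ii)] for every finite subset $S$ of $F$, the valuation $v$ has a $(\Gamma,S)$-enlargement which is Abhyankar.
\end{enumerate}
They hold if $v$ has finite thinness.
\end{theo}

\begin{proof}
If $v$ has finite thinness, then $\abs{\partial_j(\gamma x_i)}\leq\norm{\partial_j}\,\abs{x_i}$, whence (i). If (ii) holds, take $S=\{x_1,\dots,x_n\}$ and let $w$ be an Abhyankar enlargement. The elements $\partial_j(\gamma x_i)$ are bounded for $w$ by what we have just seen, and they lie in a subalgebra on which $v\leq w$. So (ii) implies (i).

Assume (i). We may suppose that $\abs{C^\times}=\R_{>0}$. Let $\Sigma$ be a finite set of generators of $\Gamma$, closed under inversion. Extend its elements to isometric automorphisms of $C$, and let $\tau$ run through these automorphisms and their inverses. By (i), the formula $\xi\mapsto\sup_{\gamma,i}\abs{\xi(\gamma x_i)}$ defines a norm on $T$ equivalent to the maximum norm in the basis $(\partial_j)$. It is preserved by the semilinear maps $\xi\mapsto\tau^{-1}\xi\tau$. By Lemma \ref{lattice} there is a basis $\xi_1,\dots,\xi_n$ of $T$ such that
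\[\tau^{-1}\xi_i\tau=\sum_ja_{ij}\xi_j\quad\text{with }a_{ij}\in C^\circ\]
for every $\tau$. Write also $\partial_i=\sum_jb_{ij}\xi_j$. We use the family $(\xi_i)$ to define $N_\rho$, this time for $\rho$ close to $0$.

Every $f\in C$ lies in a finitely generated $K$-algebra stable under the $\xi_i$: take a subalgebra of $C$ which is \'etale over $K[x]$ and contains $f$ and the $\xi_ix_j$. Present it as a quotient of a polynomial ring, and lift the $\xi_i$ to derivations of that ring. These lifts are bounded for a Gauss norm that dominates $v$. So $\abs{\xi_\omega f}$ grows at most exponentially with $\ell(\omega)$. Hence $f\in C_\rho$ and $N_\rho(f)=\abs f$ for all small enough $\rho$.

Apply this to the $a_{ij}$, the $b_{ij}$, the elements of $S$, and a finite set of generators of $F$. By \eqref{eq-leibniz}, for $\rho$ in some interval $(0,\rho_0)$ the inequality \eqref{eq-invariance} holds, and the $\partial_j$ preserve $C_\rho$ and are bounded for $N_\rho$. By Lemma \ref{invariance}, $v_\rho$ is then a $(\Sigma,S)$-enlargement of $v$ of finite thinness. Theorem \ref{main}, applied to $v_\rho$, gives (ii).
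\end{proof}

\section{Invariant divisors and two counterexamples}\label{applications}

When $K$ is trivially valued, a valuation is \emph{divisorial} if $-\log\abs\cdot$ is a positive multiple of the order of vanishing along a prime divisor on a normal model of $F$. Limits of valuations are taken for pointwise convergence on $F$.

\begin{coro}\label{divisorial}
Assume that $K$ is trivially valued and that $v$ is non-trivial. Let $\Gamma$ be a finitely generated group of automorphisms of $F$ fixing $v$. Assume that $v$ has finite log discrepancy or, more generally, that condition \textnormal{(i)} of Theorem \ref{criterion} holds. Then $v$ is a limit of divisorial valuations fixed by $\Gamma$.
\end{coro}

\begin{proof}
By Lemma \ref{discrepancy} and Theorem \ref{criterion} we may assume that $v$ is Abhyankar and non-trivial. Set $\nu=-\log\abs\cdot$ and let $r$ be its rational rank. Let $\Sigma$ be a finite set of generators of $\Gamma$, closed under inversion, and let $A$ be a finitely generated $K$-subalgebra of the valuation ring with fraction field $F$.

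Resolution of singularities provides a smooth projective model whose local ring $R$ at the center of $\nu$ has the following properties. It contains $A$, the $\sigma(A)$ for $\sigma\in\Sigma$, and lifts of a residual transcendence basis. Moreover, $r$ given elements with $\Q$-independent values are, up to units, Laurent monomials in a regular system of parameters of $R$. The first property gives $\dim R\leq r$. The second then shows that there are exactly $r$ parameters $u_1,\dots,u_r$, and that the $\alpha_i=\nu(u_i)$ are $\Q$-independent.

Every non-zero $f\in R$ is a finite sum $\sum c_Iu^I$ with distinct exponents and $c_I\in R^\times$. For $\beta\in\R_{>0}^r$, the formula $\nu_\beta(f)=\min_I\langle I,\beta\rangle$ defines a valuation dominating $R$, which depends continuously on $\beta$ and is divisorial when $\beta$ is rational \cite[\S3.1]{jm}. Since the $\alpha_i$ are independent, $\nu=\nu_\alpha$ and $\nu$ has the same residue field as $R$. It remains to show that $\Sigma$ fixes $\nu_\beta$ for $\beta$ close to $\alpha$.

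Write $R$ as a localization of $K[a_1,\dots,a_m]$, and let $\sigma\in\Sigma$. Choose $c_j\in R$ and $c'_i\in R^\times$ such that the elements $\sigma a_j-c_j$ and $\sigma u_i/u_i-c'_i$ have positive value under $\nu$. For $\beta$ close to $\alpha$ they have positive value under $\nu_\beta$ as well. Then, for every polynomial $P$ over $K$, the element $\sigma P(a)$ is congruent to $P(c)\in R$ modulo the maximal ideals of both valuations. So $\nu_\beta\circ\sigma$ has the same center on $K[a]$ as $\nu\circ\sigma=\nu$, and is thus non-negative on $R$. It takes the value $\beta_i$ at $u_i$. Consequently $\nu_\beta\circ\sigma\geq\nu_\beta$ on $R$, for all $\sigma\in\Sigma$.

For $f\in A$, both $f$ and $\sigma f$ lie in $R$. Hence
\[\nu_\beta(f)\leq\nu_\beta(\sigma f)\leq\nu_\beta(\sigma^{-1}\sigma f)=\nu_\beta(f),\]
and $\sigma$ fixes $\nu_\beta$.
\end{proof}

\begin{exem}\label{ex-thinness}
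Some boundedness assumption is needed. Let $K=\mathbf C$ with the trivial valuation, and let $F=K(x,y)$. The series $\varphi=\sum_{j\geq0}2^{j(j-1)/2}x^j$ diverges, so it is transcendental over $K(x)$. Sending $y$ to $\varphi$ thus embeds $F$ into $K(\!(x)\!)$; let $v$ be the valuation induced by the $x$-adic one. As $\varphi(x)=1+x\varphi(2x)$, the automorphism
\[\sigma\colon x\mapsto2x,\qquad y\mapsto(y-1)/x\]
fixes $v$. Let $\varphi_j$ be the sum of the first $j$ terms of $\varphi$. Then $\sigma(y-\varphi_j)=(y-\varphi_{j+1})/x$. So every valuation $w$ fixed by $\sigma$ satisfies $\abs{y-\varphi_j}_w=\abs x_w^j\abs y_w$. If $\abs x_w<1$, this forces $K(x)$ to be dense in $F$, and $w$ is not Abhyankar. Thus $v$ is not a limit of invariant Abhyankar valuations.
\end{exem}

\begin{exem}\label{ex-generation}
Finite generation is needed too. Let $K$ be complete and algebraically closed, and let $v$ be a point of type 4 on $F=K(y)$, of radius $r=\inf_{c\in K}\abs{y-c}>0$. It has finite thinness, since $\norm{d/dy}=1/r$. We claim that its stabilizer in $\mathrm{PGL}_2(K)$ fixes no Abhyankar valuation.

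Otherwise the stabilizer would fix pointwise a segment of the Berkovich line ending at $v$, hence the Gauss point of some disc of radius $R>r$ containing $v$. Choose a center $c$ of this disc with $\abs{y-c}^2<rR$, and $b\in K$ with $\abs{y-c}^2/r<\abs b<R$. Define $\sigma$ by
\[\sigma(y-c)=\frac{y-c}{1+(y-c)/b}.\]
Then $\abs{\sigma y-y}=\abs{y-c}^2/\abs b<r$, so $\sigma$ fixes $v$. But at the Gauss point of the disc, $y-c$ has absolute value $R$ while $\sigma(y-c)$ has absolute value $\abs b$, a contradiction.
\end{exem}

\begin{thebibliography}{Kuh04}

\bibitem[Ber90]{berk90}
V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{berk93}
V. G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem[DF21]{df}
N.-B. Dang and C. Favre, \emph{Spectral interpretations of dynamical degrees and applications}, Ann. of Math. 194 (2021), 299--359.

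\bibitem[FJ04]{fj04}
C. Favre and M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[FJ07]{fj07}
C. Favre and M. Jonsson, \emph{Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 309--349.

\bibitem[FP26a]{fp1}
X. Faber and N. Patra, \emph{Structure of the components of the fixed locus of a self-map of the Berkovich line}, arXiv:2603.27047.

\bibitem[FP26b]{fp2}
X. Faber and N. Patra, \emph{Compressive domains and a bound for the number of components of the fixed locus of a self-map of the Berkovich line}, arXiv:2608.14545.

\bibitem[HL16]{hl}
E. Hrushovski and F. Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton Univ. Press, 2016.

\bibitem[JM12]{jm}
M. Jonsson and M. Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier 62 (2012), 2145--2209.

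\bibitem[KP84]{kp}
F.-V. Kuhlmann and A. Prestel, \emph{On places of algebraic function fields}, J. Reine Angew. Math. 353 (1984), 181--195.

\bibitem[Kuh04]{kuhlmann}
F.-V. Kuhlmann, \emph{Places of algebraic function fields in arbitrary characteristic}, Adv. Math. 188 (2004), 399--424.

\bibitem[Poi13]{poineau}
J. Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France 141 (2013), 267--297.

\bibitem[RL03]{rl}
J. Rivera-Letelier, \emph{Espace hyperbolique $p$-adique et dynamique des fonctions rationnelles}, Compositio Math. 138 (2003), 199--231.

\bibitem[Str11]{struyve}
K. Struyve, \emph{(Non)-completeness of $\R$-buildings and fixed point theorems}, Groups Geom. Dyn. 5 (2011), 177--188.

\bibitem[Tem16]{temkin}
M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016, 195--285.

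\end{thebibliography}
\end{document}
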